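\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\les}{\lesssim}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[A short proof of modified scattering in one dimension]{A short proof of modified scattering for the one-dimensional Vlasov--Poisson system with a repulsive harmonic potential}
\author{Claude}
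\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang recently proved modified scattering, for data of any size, for the one-dimensional Vlasov--Poisson system with a repulsive harmonic potential and repulsive self-interaction. That proof corrects the momentum by the solution of a forced Burgers equation. We give a short, self-contained proof with no auxiliary equation. A convexity argument for two trajectories through the same point gives the decay of the density and all the weighted bounds. A linear Gr\"onwall inequality controls the one remaining derivative. We obtain the same asymptotic trajectories and the same rate under slightly weaker assumptions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note concerns the large time dynamics of the equation
\begin{equation}\label{eq:VP}
\pr_t\mu+v\pr_x\mu+(x+\lambda E[\mu])\pr_v\mu=0,\qquad (t,x,v)\in[0,\infty)\times\R^2,
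\end{equation}
in which $\lambda>0$ and
\[
E[\mu](t,x)=\frac12\int_\R\sgn(x-y)\rho(t,y)\,dy,\qquad \rho(t,x)=\int_\R\mu^2(t,x,v)\,dv.
\]
Here $\mu$ is real-valued, and $\mu^2$ is the phase-space density of particles on a line that repel each other and are pushed outward by the potential $-x^2/2$. We write $M=\|\mu_0\|_{L^2}^2$ for the mass of the initial datum. By a \emph{classical solution} we mean a $C^1$ solution with $\mu(t)\in L^2$ whose field is continuous and is bounded on every strip $[0,T]\times\R$.

\subsection{Previous work}

For the three-dimensional Vlasov--Poisson system, Bardos and Degond \cite{BD85} proved that small solutions disperse. Their modified scattering was established in \cite{CK16,IPWW22,FOPW23}. With a repulsive harmonic potential, small solutions in dimensions $d\ge2$ were treated by Velozo Ruiz and Velozo Ruiz \cite{VR24}, and their modified scattering for $d=2$ by Bigorgne, Velozo Ruiz and Velozo Ruiz \cite{BVR}. Huang and Kwon \cite{HK26} constructed the scattering map by means of a lens transform.

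The one-dimensional problem \eqref{eq:VP} was solved by Huang \cite{H26}, whose main theorem gives modified scattering without any smallness condition. We know of no other proof. It relies on a Hamilton--Jacobi correction, related to those of Huang and Xie \cite{HX26,HX26b} for Riesz interactions.

We borrow the following ideas. Our change of variables \eqref{eq:qp} is the lens transform of \cite{HK26}, followed by the momentum shift that \cite[Section 6]{H26} uses for the \emph{backward} problem. The expansions in our Sections \ref{sec:field} and \ref{sec:scattering} follow the computation that ends that section. Coordinates built from the field at the current time also appear, in three dimensions, in the work of Bigorgne \cite{Big26}. The one-dimensional repulsive plasma without external force was studied by Batt, Kunze and Rein \cite{BKR98} and by Schaeffer \cite{Sch07}, who exploits a partial order preserved by the flow. Lemma \ref{lem:gap} is a quantitative comparison principle of this kind, and we use it to change variables in velocity integrals in the manner of \cite{BD85}. Our contribution is to show that these tools close the forward, large data estimates directly.

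\subsection{Main result}

We prove the following form of \cite[Theorem 1]{H26}.

\begin{theorem}\label{thm:main}
Let $\lambda>0$ and $m>2$, and let $\mu_0\in C^1(\R^2)$ be such that
\begin{equation}\label{eq:data}
C_0:=\|\mu_0\|_{L^2}+\|\la v\ra^m\mu_0\|_{L^\infty}+\|\la v\ra\nabla_{x,v}\mu_0\|_{L^\infty}<\infty.
\end{equation}
Then \eqref{eq:VP} has exactly one global classical solution with $\mu(0)=\mu_0$. There is a Lipschitz function $\mu_\infty\in L^2\cap L^\infty(\R^2)$, with $\|\mu_\infty\|_{L^2}^2=M$ and $E_\infty:=E[\mu_\infty]\in W^{2,\infty}(\R)$, such that for all $t\ge0$
\begin{equation}\label{eq:scatter}
\big\|\mu\big(t,\cX(t,x-v,v),\cV(t,x-v,v)\big)-\mu_\infty(x,v)\big\|_{L^\infty_{x,v}}\le Ce^{-t}.
\end{equation}
Here $C$ depends only on $\lambda$, $m$ and $C_0$, and
\begin{align*}
\cX(t,x,v)&=x\cosh t+v\sinh t-\frac\lambda2(1-e^{-2t})E_\infty(x+v),\\
\cV(t,x,v)&=v\cosh t+x\sinh t+\frac\lambda2(1-e^{-2t})E_\infty(x+v).
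\end{align*}
\end{theorem}

\begin{remark}
The hypothesis in \cite{H26} is \eqref{eq:data} with $m=3$, together with $\la v\ra\mu_0\in L^2$. Theorem \ref{thm:main} therefore contains the main theorem of that paper, and its proof uses no result from it. The existence of modified wave operators \cite[Theorem 2]{H26} is a separate statement, which we do not discuss.
\end{remark}

\subsection{Difficulties and ideas of the proof}

The field $E$ does not decay. Hence the momentum $v\cosh t-x\sinh t$, which is conserved when $\lambda=0$, can grow like $e^t$ and must be corrected. In \cite{H26} the correction is the solution $\Gamma$ of a forced Burgers equation. One has to construct $\Gamma$, exclude shocks, and bound two of its derivatives along with the gradient of the distribution. One then compares $\Gamma$ and its first derivative with their explicit leading terms, in order to find a cancellation between two nonintegrable contributions to the time derivative of the profile. We never introduce $\Gamma$. We subtract only the explicit term $\lambda\sinh t\,E(t,x)$, and call the resulting momentum $p$.

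\subsubsection*{Density and moments}
Since $E$ is nondecreasing in $x$, two particles that meet at time $t$ with relative velocity $w$ started with relative velocity at least $|w|\cosh t$. This gives $\rho\les e^{-t}$ at once. It also shows that $E$ is almost constant along each trajectory, because its variation is the flux of mass past the moving particle. As a result, $p$ is controlled by the initial velocity. No bootstrap is needed.

\subsubsection*{Derivatives}
The decay of $\rho$ implies that $\nabla\mu$ grows at most like $e^t$, with its initial velocity weight intact. In the new variables this crude bound is already the uniform weighted bound for the momentum derivative. The spatial derivative then satisfies a linear integral inequality with an integrable coefficient.

\subsubsection*{Asymptotic behavior}
The coefficients of the transformed equation are integrable in time, so the transformed distribution converges. A Taylor expansion converts this convergence into \eqref{eq:scatter}.

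\subsection{Organization}
Section \ref{sec:pre} contains the comparison of trajectories and its first consequences. The uniform bounds are proved in Section \ref{sec:correction}, the limits are taken in Section \ref{sec:field}, and the proof of Theorem \ref{thm:main} is completed in Section \ref{sec:scattering}. Appendix \ref{app:existence} solves the Cauchy problem by a single contraction argument.

\section{Preliminaries}\label{sec:pre}

\subsection{Comparison of trajectories}

Call a function $E(t,x)$ \emph{admissible} if it is continuous on $[0,\infty)\times\R$, bounded on every strip $[0,T]\times\R$, and nondecreasing in $x$. A \emph{trajectory} of $E$ is a solution of
\[
\dot X=V,\qquad \dot V=X+\lambda E(t,X),\qquad t\ge0.
\]
By Peano's theorem and the linear growth of the right-hand side, every point $(t,x,v)$ lies on a trajectory. We denote by $\eta=\eta(t,x,v)$ its initial velocity $V(0)$, choosing one trajectory if there are several.

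\begin{lemma}\label{lem:gap}
Let $E$ be admissible and fix $(t,x)$. Then
\begin{equation}\label{eq:gap}
\eta(t,x,v_1)-\eta(t,x,v_2)\ge(v_1-v_2)\cosh t\qquad\text{for }v_1>v_2.
\end{equation}
Consequently, for every Borel function $\varphi\ge0$,
\begin{equation}\label{eq:average}
\int_\R\varphi\big(\eta(t,x,v)\big)\,dv\le\frac1{\cosh t}\int_\R\varphi(\eta)\,d\eta.
\end{equation}
\end{lemma}

\begin{proof}
Let $X_1,X_2$ be the two trajectories, and set $h(\tau)=X_2(t-\tau)-X_1(t-\tau)$ for $0\le\tau\le t$. Then $h(0)=0$, $h'(0)=v_1-v_2>0$, and $h'(t)$ is the left-hand side of \eqref{eq:gap}. Since $\lambda E$ is nondecreasing in $x$, we have $h''\ge h$ wherever $h\ge0$. Thus $h$ is convex and increasing as long as it is nonnegative, and so it is nonnegative on all of $[0,t]$. Duhamel's formula gives
\[
h'(t)=h'(0)\cosh t+\int_0^t\cosh(t-\tau)\,(h''-h)(\tau)\,d\tau\ge h'(0)\cosh t,
\]
which is \eqref{eq:gap}. It follows that the preimage of an interval $I$ under $v\mapsto\eta(t,x,v)$ has length at most $|I|/\cosh t$. This implies \eqref{eq:average}.
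\end{proof}

If $\mu$ is constant along the trajectories of an admissible field and $\mu(0)=\mu_0$, then \eqref{eq:data} and \eqref{eq:average} give
\begin{equation}\label{eq:density}
|\mu(t,x,v)|\le C_0\la\eta\ra^{-m},\qquad \rho(t,x)\le\frac{R}{\cosh t},\qquad R:=C_0^2\int_\R\la\eta\ra^{-2m}\,d\eta.
\end{equation}

\subsection{The Cauchy problem}

The next statement is deduced from \eqref{eq:density} in Appendix \ref{app:existence}.

\begin{proposition}\label{prop:existence}
Under \eqref{eq:data}, equation \eqref{eq:VP} has a unique global classical solution with datum $\mu_0$. It satisfies $\|\mu(t)\|_{L^2}^2=M$. Its field $E=E[\mu]$ is admissible and of class $C^1$, and
\begin{equation}\label{eq:dE}
|E|\le\frac M2,\qquad \pr_xE=\rho,\qquad \pr_tE=-\int_\R v\mu^2\,dv.
\end{equation}
\end{proposition}

Until the end of Section \ref{sec:scattering}, $\mu$ is this solution and $E$ is its field. In particular, \eqref{eq:density} holds.

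We recall a standard fact. Suppose that $u\in C^1$ solves $\pr_tu+A\cdot\nabla u=0$, where $A$ and $\nabla A$ are continuous. Then, along the integral curves of $A$,
\begin{equation}\label{eq:variation}
\frac{d}{dt}\pr_iu=-\pr_iA\cdot\nabla u.
\end{equation}
This follows from the variational equation for the flow and requires no second derivatives of $u$. For $u=\mu$ it reads $\frac d{dt}\pr_x\mu=-(1+\lambda\rho)\pr_v\mu$ and $\frac d{dt}\pr_v\mu=-\pr_x\mu$. By Gr\"onwall's inequality, \eqref{eq:data} and \eqref{eq:density},
\begin{equation}\label{eq:crude}
|\nabla_{x,v}\mu(t,x,v)|\le C_0\la\eta\ra^{-1}\exp\Big(t+\int_0^\infty\frac{\lambda R}{\cosh\tau}\,d\tau\Big)\les e^t\la\eta\ra^{-1}.
\end{equation}

\subsection{Notation}
As usual $\la v\ra=(1+v^2)^{1/2}$. The constants implicit in $\les$ and $\cO(\cdot)$ depend only on $\lambda$, $m$ and $C_0$. We set
\[
a(t)=\frac1{\cosh^2t}\les e^{-2t},\qquad b(t)=\frac{\lambda\sinh t}{\cosh^2t}\les e^{-t},\qquad\text{so that}\quad\int_t^\infty b(\tau)\,d\tau=\frac\lambda{\cosh t}.
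\]

\section{An explicit momentum correction}\label{sec:correction}

Introduce the variables
\begin{equation}\label{eq:qp}
q=\frac x{\cosh t},\qquad p=v\cosh t-x\sinh t-\lambda\sinh t\,E(t,x),
\end{equation}
and write $g(t,q,p)=\mu(t,x,v)$ and $F(t,q)=E(t,x)$. For each $t$, \eqref{eq:qp} is a $C^1$ diffeomorphism of $\R^2$, and for $t=0$ it is the identity. At fixed $(t,x)$ we have $p-p'=(v-v')\cosh t$. Set
\[
\varrho(t,q)=\int_\R g^2(t,q,p')\,dp',\qquad G(t,q,p)=\int_\R(p'-p)\,g^2(t,q,p')\,dp'.
\]
Then $\varrho=\rho\cosh t=\pr_qF$. Hence $|F|\le M/2$ and $0\le\varrho\le R$.

Along a trajectory, \eqref{eq:dE} gives
\begin{equation}\label{eq:flux}
\frac d{dt}E(t,X)=\int_\R(V-v')\mu^2(t,X,v')\,dv'=-aG.
\end{equation}
Since $\frac d{dt}(V\cosh t-X\sinh t)=\lambda E\cosh t$, it follows that
\begin{equation}\label{eq:ode}
\dot q=ap+bF,\qquad \dot p=bG.
\end{equation}
Therefore
\begin{gather}
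\pr_tg+(ap+bF)\,\pr_qg+bG\,\pr_pg=0,\label{eq:g}\\
\pr_tF=-a\,G(t,q,0)-bF\varrho,\label{eq:F}
\end{gather}
where \eqref{eq:F} is \eqref{eq:flux} evaluated at $p=0$.

\begin{proposition}\label{prop:bounds}
For all $t\ge0$ and $(q,p)\in\R^2$,
\begin{equation}\label{eq:bounds}
\la p\ra^m|g|+\la p\ra|\pr_pg|+|\pr_qg|\les1.
\end{equation}
In particular, $|G|\les\la p\ra$ and $|\pr_q\varrho|\les1$.
\end{proposition}

\begin{proof}
\emph{Step 1. The weighted bounds.} Fix $(t,q)$, and let $\eta,\eta'$ be the initial velocities corresponding to the momenta $p,p'$. Lemma \ref{lem:gap} says that $|p'-p|\le|\eta'-\eta|$ and $\int\varphi(\eta')\,dp'\le\int\varphi(\eta')\,d\eta'$. With \eqref{eq:density}, this gives
\[
|G(t,q,p)|\le C_0^2\int_\R|\eta'-\eta|\la\eta'\ra^{-2m}\,d\eta'\les\la\eta\ra.
\]
Along a trajectory $\eta$ is constant, $p(0)=\eta$ and $\dot p=bG$. Since $b$ is integrable, $\la p\ra\les\la\eta\ra$. Now \eqref{eq:density} and \eqref{eq:crude} yield
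\[
|g|\les\la p\ra^{-m},\qquad |\pr_pg|=\frac{|\pr_v\mu|}{\cosh t}\les\la p\ra^{-1}.
\]

\emph{Step 2. The spatial derivative.} Let $N(t)=\|\pr_qg(t)\|_{L^\infty}$. This function is locally bounded by \eqref{eq:crude}, because $\pr_qg=\cosh t\,\pr_x\mu+\sinh t\,(1+\lambda\rho)\pr_v\mu$. By Step 1 and the assumption $m>2$, we may differentiate $G$ under the integral sign. Its derivatives in $(q,p)$ are continuous, and
\[
|\pr_qG|=\Big|2\int_\R(p'-p)\,(g\,\pr_qg)(t,q,p')\,dp'\Big|\les\la p\ra N(t).
\]
Applying \eqref{eq:variation} to \eqref{eq:g}, we find along \eqref{eq:ode} that
\[
\Big|\frac d{dt}\pr_qg\Big|=\big|b\varrho\,\pr_qg+b\,\pr_qG\,\pr_pg\big|\les b(t)N(t).
\]
Here the factor $\la p\ra$ is absorbed by the bound for $\pr_pg$. Thus $N(t)\le C_0+C\int_0^tbN\,d\tau$, and Gr\"onwall's inequality gives $N\les1$. The bounds for $G$ and $\pr_q\varrho$ follow by integrating \eqref{eq:bounds} in $p$.
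\end{proof}

\section{Asymptotics for the profile and the electric field}\label{sec:field}

We shall twice use the inequality
\begin{equation}\label{eq:min}
\min\big\{e^{-t}+e^{-2t}\la p\ra,\ \la p\ra^{-m}\big\}\le2e^{-t},
\end{equation}
which follows by distinguishing the cases $\la p\ra\le e^t$ and $\la p\ra>e^t$.

\begin{lemma}\label{lem:limit}
There is a Lipschitz function $g_\infty$ satisfying \eqref{eq:bounds} almost everywhere, such that
\begin{equation}\label{eq:gconv}
\|g(t)-g_\infty\|_{L^\infty}\les e^{-t}.
\end{equation}
Moreover, $\|g_\infty\|_{L^2}^2=M$, the field $E_\infty:=E[g_\infty]$ satisfies $\|E_\infty\|_{W^{2,\infty}}\les1$, and
\begin{equation}\label{eq:Fexp}
\varrho(t)=E_\infty'+\cO(e^{-t}),\qquad F(t)=E_\infty+\frac\lambda{\cosh t}E_\infty E_\infty'+\cO(e^{-2t}).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:g} and Proposition \ref{prop:bounds}, $|\pr_tg|\les e^{-t}+e^{-2t}\la p\ra$. Hence $g(t)$ has a pointwise limit $g_\infty$, which inherits the bounds \eqref{eq:bounds}. The difference $|g(t)-g_\infty|$ is controlled by both quantities in \eqref{eq:min}, which proves \eqref{eq:gconv}. With the decay in $p$, this gives $\varrho(t)=\varrho_\infty+\cO(e^{-t})$, where $\varrho_\infty=\int g_\infty^2\,dp$ is bounded and Lipschitz.

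By \eqref{eq:F}, $|\pr_tF|\les e^{-t}$. So $F(t)=F_\infty+\cO(e^{-t})$ for some function $F_\infty$, and $F_\infty'=\varrho_\infty$. The limits $F(t,\pm\infty)=\pm M/2$ are preserved by uniform convergence. Therefore $\int\varrho_\infty\,dq=M$ and $F_\infty=E[g_\infty]=E_\infty$. Now \eqref{eq:F} becomes $\pr_tF=-bE_\infty E_\infty'+\cO(e^{-2t})$, and integration over $[t,\infty)$ gives \eqref{eq:Fexp}.
\end{proof}

\section{Modified scattering}\label{sec:scattering}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are contained in Proposition \ref{prop:existence}. Define
\[
\mu_\infty(q,p)=g_\infty(q,p_*),\qquad p_*=p-\frac{\lambda^2}2E_\infty(q)E_\infty'(q).
\]
By Lemma \ref{lem:limit}, $\mu_\infty$ is bounded and Lipschitz. A translation in $p$ does not change the density, so $\|\mu_\infty\|_{L^2}^2=M$ and $E[\mu_\infty]=E_\infty$.

Fix $(q,p)$. Below, $E_\infty$ and $E_\infty'$ are evaluated at $q$. The point appearing in \eqref{eq:scatter} is
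\begin{align*}
\cX(t,q-p,p)&=q\cosh t-e^{-t}(p+\lambda\sinh t\,E_\infty),\\
\cV(t,q-p,p)&=q\sinh t+e^{-t}(p+\lambda\sinh t\,E_\infty).
\end{align*}
In the variables \eqref{eq:qp}, it has the coordinates
\begin{align*}
q_t&=q-\frac{e^{-t}}{\cosh t}(p+\lambda\sinh t\,E_\infty)=q-\lambda e^{-t}E_\infty+\cO(e^{-2t}\la p\ra),\\
p_t&=p+\lambda\sinh t\,\big(E_\infty-F(t,q_t)\big).
\end{align*}
In view of \eqref{eq:gconv}, it suffices to prove that
\begin{equation}\label{eq:goal}
|g_\infty(q_t,p_t)-g_\infty(q,p_*)|\les e^{-t}.
\end{equation}

The first two $q$-derivatives of $F$ are bounded. Taylor's formula and \eqref{eq:Fexp} therefore give
\begin{align*}
F(t,q_t)&=F(t,q-\lambda e^{-t}E_\infty)+\cO(e^{-2t}\la p\ra)\\
&=F(t,q)-\lambda e^{-t}E_\infty\,\varrho(t,q)+\cO(e^{-2t}\la p\ra)\\
&=E_\infty+\lambda\Big(\frac1{\cosh t}-e^{-t}\Big)E_\infty E_\infty'+\cO(e^{-2t}\la p\ra).
\end{align*}
Since $\tanh t-e^{-t}\sinh t=\frac12+\cO(e^{-2t})$, we obtain
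\[
p_t=p_*+\cO(e^{-t}\la p\ra).
\]
Also $|p_*-p|\les1$. Hence there is $t_0=t_0(\lambda,m,C_0)$ such that, for $t\ge t_0$, every $\xi$ between $p_t$ and $p_*$ satisfies $\la\xi\ra\gtrsim\la p\ra$. For such $t$, the three bounds \eqref{eq:bounds} for $g_\infty$ and \eqref{eq:min} yield
\begin{align*}
|g_\infty(q_t,p_t)-g_\infty(q_t,p_*)|&\les\la p\ra^{-1}|p_t-p_*|\les e^{-t},\\
|g_\infty(q_t,p_*)-g_\infty(q,p_*)|&\les\min\big\{|q_t-q|,\ \la p\ra^{-m}\big\}\les e^{-t}.
\end{align*}
This proves \eqref{eq:goal} for $t\ge t_0$. For $t\le t_0$ it holds because $g_\infty$ is bounded.
\end{proof}

\appendix
\section{Global existence and uniqueness}\label{app:existence}

We use a contraction on the electric field. The way in which two sign kernels are compared in Step 1 is familiar from one-dimensional stability estimates; see for instance \cite{Hau}.

\begin{proof}[Proof of Proposition \ref{prop:existence}]
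\emph{Step 1. A fixed point.} Let $\cA$ be the set of admissible fields that satisfy $|E|\le M/2$ and are $R$-Lipschitz in $x$. For any $k>0$, it is complete for the metric
\[
\dist(E_1,E_2)=\sup_{t,x}e^{-kt}|E_1(t,x)-E_2(t,x)|.
\]
For $E\in\cA$, the vector field $(v,x+\lambda E)$ is divergence free and Lipschitz in $(x,v)$, with constant $L=1+\lambda R$. Its flow $\Phi_t(z)=(X,V)(t,z)$ thus consists of homeomorphisms of $\R^2$ that preserve Lebesgue measure. Put $\mu(t)=\mu_0\circ\Phi_t^{-1}$ and
\begin{equation}\label{eq:T}
\cT E(t,x):=E[\mu](t,x)=\frac12\int_{\R^2}\sgn\big(x-X(t,z)\big)\mu_0^2(z)\,dz.
\end{equation}
This function is bounded by $M/2$ and nondecreasing in $x$, and it is $R$-Lipschitz in $x$ by \eqref{eq:density}. It is continuous by dominated convergence, since $\{z:X(t,z)=x\}$ is a null set. So $\cT$ maps $\cA$ to itself.

Let $E_1,E_2\in\cA$ and $k>L$. By Gr\"onwall's inequality,
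\[
|X_1(t,z)-X_2(t,z)|\le\delta(t):=\frac{\lambda e^{kt}}{k-L}\dist(E_1,E_2).
\]
The two signs in \eqref{eq:T} agree unless $|X_1(t,z)-x|\le\delta(t)$. Hence
\[
|\cT E_1-\cT E_2|(t,x)\le\int_{x-\delta(t)}^{x+\delta(t)}\rho_1(t,y)\,dy\le2R\,\delta(t).
\]
For $k>L+2\lambda R$, the map $\cT$ is therefore a contraction, and it has a unique fixed point $E$. The associated function $\mu$ is continuous, and $\|\mu(t)\|_{L^2}^2=M$.

\emph{Step 2. Regularity.} Integrating $\frac d{dt}(V\cosh t-X\sinh t)=\lambda E\cosh t$, we get
\[
|\eta-v\cosh t+x\sinh t|\le\tfrac12\lambda M\sinh t.
\]
By \eqref{eq:density}, $\la v\ra^m\mu$ is thus bounded when $(t,x)$ stays in a bounded set. It follows that $\pr_xE=\rho$ and $j:=\int v\mu^2\,dv$ are continuous. The flow is then $C^1$, and $\mu$ is a classical solution.

Let $\varphi\in C_c^\infty(\R)$ and $\psi(y)=\frac12\int\sgn(x-y)\varphi(x)\,dx$, so that $\psi'=-\varphi$. By \eqref{eq:T},
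\[
\int_\R\varphi\,\big(E(t)-E(0)\big)\,dx=\int_{\R^2}\big[\psi(X(t,z))-\psi(X(0,z))\big]\mu_0^2(z)\,dz=-\int_0^t\!\int_\R\varphi\,j\,dx\,d\tau.
\]
The use of Fubini's theorem is justified by the local bound for $\la v\ra^m\mu$. Hence $\pr_tE=-j$. This proves that $E\in C^1$ and that \eqref{eq:dE} holds.

\emph{Step 3. Uniqueness.} Let $\widetilde\mu$ be any classical solution with datum $\mu_0$. Its field is admissible, and $\widetilde\mu$ is constant along trajectories by the chain rule. By \eqref{eq:density}, $E[\widetilde\mu]$ is $R$-Lipschitz in $x$. So $\widetilde\mu$ is transported by the measure-preserving flow of $E[\widetilde\mu]$, and its mass equals $M$. Thus $E[\widetilde\mu]$ belongs to $\cA$ and is a fixed point of $\cT$. We conclude that $E[\widetilde\mu]=E$ and $\widetilde\mu=\mu$.
\end{proof}

\end{document}
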